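\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Local heights and integral points in orbits on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Silverman's theorem on local heights along orbits of rational functions to all surjective endomorphisms of normal projective varieties over number fields, up to a set of times of Banach density zero. The result is unconditional and needs no bound on ramification: the only obstruction is a totally periodic subset. We also determine exactly when a Zariski dense orbit in projective space can be integral with respect to a hypersurface for a positive proportion of the time.
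\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $K$ be a number field and let $f\in K(z)$ be a rational function of degree at least~$2$. By a theorem of Silverman, an orbit of $f$ in $\PP^1(K)$ contains only finitely many integers, unless $f\circ f$ is a polynomial. The reason is that an orbit cannot come very close to a given point. Fix a place $v$ of $K$, write $\lambda_y$ for minus the logarithm of the $v$-adic distance to $y$, and write $h$ for the height. Call a nonempty closed set $Z$ \emph{totally periodic} if $f^{-k}(Z)=Z$ for some $k\ge1$.

\begin{theorem}[{\cite{Sil93}}]\label{T:silverman}
If $x\in\PP^1(K)$ has infinite orbit and $y\in \PP^1(K)$ is not totally periodic, then $\lambda_y(f^n(x))/h(f^n(x))\to0$.
\end{theorem}

Now let $f$ be a surjective endomorphism of a projective variety $X/K$, let $Y\subsetneq X$ be a closed subscheme with local height $\lambda_Y$ at $v$, and let $x\in X(K)$ have Zariski dense orbit. The \emph{dynamical Lang--Siegel problem} asks when
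\begin{equation}\label{limit}
 \lim_{n\to\infty}\frac{\lambda_Y(f^n(x))}{h(f^n(x))}=0,
\end{equation}
where $h$ is an ample height. Equivalently, it asks when the sets
\[
 \cN(Y,\eps)=\{n\in\N:\lambda_Y(f^n(x))\ge\eps\,h(f^n(x))\},\qquad \eps>0,
\]
are all finite.

Silverman's proof applies Roth's theorem to the points of $f^{-k}(y)$. In higher dimension the substitute for Roth's theorem is Vojta's conjecture, and Yasufuku \cite{Yas15} used it to obtain conditional results on $\PP^N$. Matsuzawa \cite{Mat23} considers smooth $X$ and assumes that the multiplicities of $f^n$ above $Y$ grow at a smaller exponential rate than $h(f^n(x))$. Under this assumption he proves \eqref{limit} when $\dim Y=0$. For arbitrary $Y$ he deduces it from Vojta's conjecture if the orbit is \emph{generic}, that is, if it meets every proper closed subset in a finite set. In \cite{Mat25} he shows without Vojta's conjecture, but under additional assumptions, that $\cN(Y,\eps)$ has Banach density zero.

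On $\PP^1$ the bound on multiplicities is equivalent to the hypothesis of Theorem~\ref{T:silverman}. In higher dimension it is far stronger. For instance, if $f$ is an endomorphism of $\PP^N$ extending a polynomial map of affine space, it fails for every $Y$ of positive dimension, because $Y$ meets the hyperplane at infinity.

Our main result uses only Silverman's hypothesis.

\begin{theorem}\label{T:main}
Let $f$ be a surjective endomorphism of a normal projective variety $X/K$ and let $x\in X(K)$ have Zariski dense orbit. Suppose that $Y$ contains no totally periodic subset. Then $\cN(Y,\eps)$ has Banach density zero for every $\eps>0$.
\end{theorem}

The hypothesis on $Y$ cannot be omitted, see Example~\ref{ex:power}. It allows $Y$ to contain periodic subvarieties along which the multiplicities grow as fast as the height, see Example~\ref{ex:line}. We know of no earlier general result in that situation.

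We can say more when $f$ is \emph{polarized}, that is, when $f^*L\cong L^{\otimes d}$ for some ample line bundle $L$ and some $d\ge2$.

\begin{theorem}\label{T:polarized}
In the situation of Theorem~\ref{T:main}, suppose that $f$ is polarized and that the orbit of $x$ is generic.
\begin{enumerate}
\item Let $0<\eps<1/2$. If $\cN(Y,\eps)=\{n_1<n_2<\cdots\}$ is infinite, then $n_{i+j}-n_i\to\infty$ as $i\to\infty$, for some $j=O(\log(1/\eps))$.
\item If $X=\PP^N$ and $\dim Y=0$, then \eqref{limit} holds.
\end{enumerate}
\end{theorem}

For integral points in projective space we obtain a necessary and sufficient condition.

\begin{theorem}\label{T:integral}
Let $f$ be an endomorphism of $\PP^N$ over $K$ of degree $d\ge2$, let $x\in\PP^N(K)$ have Zariski dense orbit, and let $D$ be a hypersurface over $K$.
\begin{enumerate}
\item If $D$ is not totally periodic, then for every finite set of places $S$, the set of $n$ such that $f^n(x)$ is $S$-integral with respect to $D$ has Banach density zero.
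\item If $D$ is totally periodic, then the whole orbit is $S$-integral for some finite~$S$.
\end{enumerate}
\end{theorem}

The new ingredient is Theorem~\ref{T:key}, an inequality valid for all rational points outside a proper closed subset. Let $R$ be the topological degree of $f$. A section $G$ of a line bundle $f^*A$ is described by $R$ coefficients on the target. Suppose that a section $W$ is very small at a point $z$, but not at some other point of the same fibre of $f$. Then one basis element can be exchanged for a power of $W$, and $R-1$ coefficients suffice to control $G(z)$. Doing this at $j$ different times multiplies the number of conditions on $G$ by $(1-1/R)^j$, whereas the degrees grow only linearly in $j$. For large $j$, Liouville's inequality is then enough to reach a contradiction.

The other ingredients are known. Recurrence combined with Noetherian induction is the method behind the weak dynamical Mordell--Lang theorem \cite{BGT15,Gig14,Pet15}, and density statements for local heights go back to \cite{Mat25}. Part~(2) of Theorem~\ref{T:polarized} uses the subspace theorem with a count of sections, in the manner of McKinnon--Roth \cite{MR15} and Ru--Wang \cite{RW17}. Theorem~\ref{T:integral} is a short complement. Its proof is close to the work of Bell--Chen--Hossain \cite{BCH21} on $S$-unit values along orbits, and uses the classical argument for divisors with many components; see also \cite{LY19}.

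We do not prove that $\cN(Y,\eps)$ is finite when $\dim Y>0$. This part of the problem remains open, see Question~\ref{Q:finite}.

Section~\ref{S:prelim} collects what we need about local heights and recurrence. We prove the main inequality in Section~\ref{S:key} and deduce Theorem~\ref{T:main} in Section~\ref{S:orbits}. Section~\ref{S:polarized} treats polarized endomorphisms. Integral points and examples are discussed in Section~\ref{S:integral}.

\subsection{Notation}
The following notation is used throughout.
\[
\begin{array}{ll}
K & \textrm{a number field},\\
v & \textrm{a place of }K,\\
|\cdot| & \textrm{an absolute value on $\Kb$ above $v$, standard on }\Q,\\
X & \textrm{a normal, geometrically integral, projective variety over }K,\\
N & \textrm{the dimension of $X$, assumed positive},\\
f & \textrm{a surjective endomorphism of $X$ over }K,\\
R & \textrm{the degree }[K(X):f^*K(X)],\\
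h_A & \textrm{an absolute logarithmic height for the line bundle }A,\\
h & \textrm{the height for a fixed ample line bundle},\\
x_n & \textrm{the point $f^n(x)$, for }n\in\N=\{0,1,2,\ldots\}.
\end{array}
\]
Closed subsets are taken in $X_{\Kb}$. A set $\cN\subset\N$ has Banach density zero if $\sup_a\#(\cN\cap[a,a+T])=o(T)$. For brevity we call such a set \emph{sparse}. A finite union of sparse sets is sparse.

\section{Local heights and recurrence}\label{S:prelim}

\subsection{Local heights}
We refer to \cite[Chapter~2]{BG06} and \cite{Sil87} for the facts on heights in this subsection. A section $G$ of a line bundle $A$ has a local height $\lambda_G\colon X(\Kb)\to[0,\infty]$ with respect to $|\cdot|$. It is well defined up to a bounded function and is infinite exactly where $G$ vanishes. Up to bounded functions,
\begin{equation}\label{rules}
 \lambda_{GG'}=\lambda_G+\lambda_{G'},\qquad
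 \lambda_{G+G'}\ge\min\{\lambda_G,\lambda_{G'}\},\qquad
 \lambda_{f^*G}=\lambda_G\circ f.
\end{equation}
If $A$ and $G$ are defined over $K$, the decomposition of $h_A$ into local heights gives Liouville's inequality
\begin{equation}\label{liouville}
 \lambda_G(z)\le[K:\Q]\,h_A(z)+O(1)\qquad(z\in X(K),\ G(z)\ne0).
\end{equation}

If a closed subscheme $Y$ is cut out by finitely many sections, then $\lambda_Y$ is the minimum of their local heights. Up to bounded functions it does not depend on the sections, and
\[
 \lambda_\emptyset=0,\quad
 \lambda_{Y\cap Y'}=\min\{\lambda_Y,\lambda_{Y'}\},\quad
 \lambda_{Y\cup Y'}\le\lambda_Y+\lambda_{Y'},\quad
 \lambda_{f^{-1}(Y)}=\lambda_Y\circ f.
\]
If the support of $Y$ lies in that of $Y'$, then $\lambda_Y\le c\lambda_{Y'}+c$ for some constant $c$. Closed subsets are given their reduced structure.

We normalize heights of ample line bundles to be at least $1$, so that the quotient of any two is bounded. A surjective endomorphism of a projective variety is finite. Hence $h\circ f$ and $h$ are bounded by constant multiples of each other. Since $X$ is normal, the going-down theorem shows that $f$ is open, and that every component of the preimage of an irreducible closed set maps onto that set.

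\subsection{The proximity of a fibre}
To measure how close a whole fibre of $f$ is to $Y$, we put
\[
 \mu_{Y,f}(z)=\min\{\lambda_Y(z'):z'\in X(\Kb),\ f(z')=f(z)\},\qquad
 Y_f=\{y:f^{-1}(y)\subset Y\}.
\]

\begin{lemma}\label{L:fibre}
The set $Y_f$ is closed, and $\mu_{Y,f}(z)\le c\lambda_{Y_f}(f(z))+c$ for some constant~$c$.
\end{lemma}
\begin{proof}
For sufficiently ample $A$, the subscheme $Y$ is cut out by sections $W_1,\ldots,W_r$ of $f^*A$. As $X$ is normal, the characteristic polynomial of $W_i$ with respect to $f$ has coefficients $c_{il}\in H^0(A^{\otimes l})$, where $1\le l\le R$. Passing to a Galois closure of $f$, one sees that its roots at a point $y$ are exactly the values of $W_i$ on $f^{-1}(y)$, each taken at least once. So $Y_f$ is the common zero set of the $c_{il}$. Moreover $c_{il}(f(z))$ is, up to sign, an elementary symmetric function of these roots. Hence $\lambda_{c_{il}}(f(z))\ge\mu_{Y,f}(z)-O(1)$ for all $i$ and $l$, which gives the inequality.
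\end{proof}

\subsection{Recurrence}
The next two lemmas are well known, see \cite{BGT15,Gig14,Pet15}. We include the short proofs.

\begin{lemma}\label{L:patterns}
If $\cN\subset\N$ is not sparse, then there are arbitrarily large finite sets $I\subset\N$ containing $0$ such that $\{n:n+I\subset\cN\}$ is not sparse.
\end{lemma}
\begin{proof}
Suppose that $\cN\cap(\cN-k)$ is sparse for every $k\ge1$. Then for every $q$, after removing a sparse set, the elements of $\cN$ are more than $q$ apart. This makes $\cN$ sparse. So we may take $I=\{0,k\}$ for some $k\ge1$. Applying this to $\{n:n+I\subset\cN\}$ replaces any admissible $I$ by a larger set $I\cup(I+k')$.
\end{proof}

\begin{lemma}\label{L:dml}
Let $Z$ be an irreducible closed set and $V$ a closed set such that $\{n:f^n(Z)\subset V\}$ is not sparse. Then there is an irreducible closed set $E\subset V$ which contains some $f^n(Z)$ and satisfies $f^k(E)=E$ for some $k\ge1$.

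In particular, if $x$ has Zariski dense orbit and $\cN$ is not sparse, then $\{x_n:n\in\cN\}$ is Zariski dense.
\end{lemma}
\begin{proof}
Take $E\subset V$ minimal among the closed sets for which $\{n:f^n(Z)\subset E\}$ is not sparse. Then $E$ is irreducible. By Lemma~\ref{L:patterns}, the set $E\cap f^{-k}(E)$ has the same property for some $k\ge1$. So $f^k(E)\subset E$, and equality holds because $f$ is finite.

For the last assertion take $Z=\{x\}$ and let $V$ be the closure of $\{x_n:n\in\cN\}$. All but finitely many points of the orbit lie in $E\cup\cdots\cup f^{k-1}(E)$, so $E=X$.
\end{proof}

\section{An inequality for several iterates}\label{S:key}

In this section we assume that $R\ge2$ and put
\[
 \theta=(1-1/R)^{1/N}<1.
\]

\begin{theorem}\label{T:key}
Let $Y\subsetneq X$ be a closed subscheme cut out over $K$ by sections of an ample line bundle $B$. Let $I\subset\N$ be a set of $j$ elements, where $\theta^j\le1/4$. Then all $z\in X(K)$ outside a proper closed subset satisfy
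\begin{equation}\label{key}
 \min_{k\in I}\frac{\lambda_Y(f^k(z))}{h_B(f^k(z))}
 \le 3[K:\Q]\,j\,\theta^j+\sum_{k\in I}\frac{\mu_{Y,f}(f^k(z))}{h_B(f^k(z))}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. There are only countably many closed subsets. So we can find a sequence $(z_m)$ in $X(K)$ of points violating \eqref{key}, such that every proper closed subset contains only finitely many terms. The sequences $(f^s(z_m))_m$ share the latter property, and $h(z_m)\to\infty$ by Northcott's theorem. All line bundles and sections in this proof are defined over $K$.

\smallskip\noindent\emph{Step 1: Passing to the limit.}
Fix finitely many nonzero sections of $B$ cutting out $Y$. For each $k\in I$ and each $m$, there are one such section $W_k$ and a point $z'_{k,m}\in X(\Kb)$ with
\[
 f(z'_{k,m})=f^{k+1}(z_m),\qquad
 \lambda_{W_k}(z'_{k,m})=\mu_{Y,f}(f^k(z_m))+O(1).
\]
After passing to a subsequence, $W_k$ does not depend on $m$. For $s\in\N$, $k\in I$, a line bundle $A$ and a nonzero section $G$ of $A$, put
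\begin{gather*}
 \tau_s(A)=\lim_m\frac{h_A(f^s(z_m))}{h(z_m)},\qquad
 \nu_s(G)=\lim_m\frac{\lambda_G(f^s(z_m))}{h(z_m)},\\
 \beta_k=\lim_m\frac{\lambda_{W_k}(z'_{k,m})}{h(z_m)}.
\end{gather*}
These countably many sequences are eventually bounded, by \eqref{liouville} and because $\mu_{Y,f}\le\lambda_Y$. So all the limits exist after passing to a further subsequence. Put $\nu_s(0)=\infty$. We have $\beta_k\ge0$, $\tau_s(B)>0$ and $\tau_s(f^*A)=\tau_{s+1}(A)$. From \eqref{rules} and \eqref{liouville} we get
\begin{gather}
 \nu_s(GG')=\nu_s(G)+\nu_s(G'),\qquad
 \nu_s(G+G')\ge\min\{\nu_s(G),\nu_s(G')\},\notag\\
 \nu_s(f^*G)=\nu_{s+1}(G),\notag\\
 0\le\nu_s(G)\le[K:\Q]\,\tau_s(A)\qquad(0\ne G\in H^0(A)).\label{nu_bound}
\end{gather}
Define
\[
 \alpha=\min_{k\in I}\frac{\nu_k(W_k)}{\tau_k(B)},\qquad
 \sigma=\sum_{k\in I}\frac{\beta_k}{\tau_k(B)}.
\]
Since $\lambda_{W_k}\ge\lambda_Y-O(1)$, the failure of \eqref{key} gives
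\begin{equation}\label{failure}
 \alpha\ge\sigma+3[K:\Q]\,j\,\theta^j.
\end{equation}

\smallskip\noindent\emph{Step 2: Line bundles.}
From now on we write tensor products of line bundles additively. Let $\kappa=1+\max I$. The group $\Pic(X)$ is finitely generated, by the Mordell--Weil and N\'eron--Severi theorems. The norm of $f^*A$ along $f$ is $RA$, so $f^*$ is injective, and hence bijective, on $\Pic(X)\otimes\Q$. Replacing $B$ by a multiple, and the $W_k$ by the corresponding powers, changes neither $\alpha$ nor $\sigma$. So we may assume that $B=(f^\kappa)^*B_0$ for a line bundle $B_0$. Put $B_i=(f^i)^*B_0$. These bundles are ample because $f$ is finite and surjective, and $B_\kappa=B$.

Choose a line bundle $E$ and sections $e_1,\ldots,e_R$ of $f^*E$ forming a basis of $f_*\OO_X\otimes E$ at the generic point. They define an injection $(-E)^{\oplus R}\to f_*\OO_X$ with torsion cokernel. For some $b\ge1$, this cokernel is annihilated by a nonzero section $H$ of $E+bB$. Hence, for every line bundle $A$ and every $G\in H^0(f^*A)$, we have a unique expansion
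\begin{equation}\label{expansion}
 f^*H\cdot G=\sum_{l=1}^R f^*g_l\cdot e_l,\qquad g_l\in H^0(A+bB).
\end{equation}
The $g_l$ depend $K$-linearly on $G$.

Let $\eta>0$. Choose positive rational numbers $\rho$ and $q_k$, for $k\in I$, with
\[
 \tfrac43\theta^j<\rho\le2\theta^j,\qquad 1\le q_k\tau_k(B)\le1+\eta.
\]
Since $\theta^j\le1/4$, we have
\begin{equation}\label{rho}
 \rho>\theta^j(1+\rho).
\end{equation}
Let $t$ run through the positive integers for which all $t_k=tq_k$ and all $\rho t_k$ are integers. Put $(b_k,R_k)=(2b,R-1)$ for $k\in I$ and $(b_k,R_k)=(b,R)$ for $k\notin I$. For $0\le s\le\kappa$ define
\[
 A_s=\sum_{k\in I}\rho t_kB_{\kappa+k-s}
 +\sum_{k\in I,\ k<s}t_kB_{\kappa+k-s}
 +\sum_{0\le k<s}b_kB_{\kappa+k+1-s}.
\]
If $s<\kappa$, all indices are positive. So $A_s=f^*A'_s$, where $A'_s$ is obtained by lowering every index by one, and
\[
 A_{s+1}=\begin{cases}
 A'_s+bB&\text{if }s\notin I,\\
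 A'_s+t_sB_{\kappa-1}+2bB&\text{if }s\in I.
 \end{cases}
\]

\smallskip\noindent\emph{Step 3: Small sections.}
Put
\[
 u_s=t\alpha-\sum_{k\in I,\ k\ge s}t_k\beta_k-2\sum_{s\le k<\kappa}\nu_{k+1}(H).
\]
By descending induction on $s$, we construct subspaces $V_s\subset H^0(A_s)$ such that
\begin{equation}\label{induction}
 \codim V_s\le h^0(A_\kappa)\prod_{s\le k<\kappa}R_k
 \qquad\text{and}\qquad \nu_s(G)\ge u_s\ \text{ for all }G\in V_s.
\end{equation}
We start with $V_\kappa=0$. Suppose that $V_{s+1}$ has been constructed, and expand $G\in H^0(A_s)$ as in \eqref{expansion}, with $A=A'_s$.

If $s\notin I$, let $V_s$ consist of those $G$ for which $g_1,\ldots,g_R\in V_{s+1}$. Then $\codim V_s\le R\codim V_{s+1}$. For $G\in V_s$, the expansion gives $\nu_s(G)\ge u_{s+1}-\nu_{s+1}(H)\ge u_s$.

If $s\in I$, we also expand the section $W_s^{t_s}$ of $f^*(t_sB_{\kappa-1})$:
\[
 f^*H\cdot W_s^{t_s}=\sum_{l=1}^R f^*w_l\cdot e_l,\qquad w_l\in H^0(t_sB_{\kappa-1}+bB).
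\]
Evaluate this at $z'_{s,m}$, whose image under $f$ is $f^{s+1}(z_m)$. We find
\[
 \min_l\lambda_{w_l}(f^{s+1}(z_m))\le\lambda_H(f^{s+1}(z_m))+t_s\lambda_{W_s}(z'_{s,m})+O(1),
\]
with an error term independent of $m$. Therefore some index $p$ satisfies
\begin{equation}\label{pivot}
 \nu_{s+1}(w_p)\le\nu_{s+1}(H)+t_s\beta_s.
\end{equation}
For $l\ne p$ put $G_l=w_pg_l-g_pw_l\in H^0(A_{s+1})$. These $R-1$ sections depend linearly on $G$. Let $V_s$ consist of those $G$ for which they all lie in $V_{s+1}$, so that $\codim V_s\le(R-1)\codim V_{s+1}$. Eliminating $e_p$ from the two expansions gives
\[
 f^*(Hw_p)\cdot G=f^*(Hg_p)\cdot W_s^{t_s}+\sum_{l\ne p}f^*G_l\cdot e_l.
\]
Now $t_s\nu_s(W_s)\ge tq_s\tau_s(B)\alpha\ge t\alpha\ge u_{s+1}$. So for $G\in V_s$, the value of $\nu_s$ on the right hand side is at least $u_{s+1}$. By \eqref{pivot},
\[
 \nu_s(G)\ge u_{s+1}-t_s\beta_s-2\nu_{s+1}(H)=u_s.
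\]
This completes the induction.

\smallskip\noindent\emph{Step 4: Counting.}
Consider the ample class $\Delta=\sum_{k\in I}q_kB_k$. We have $A_0=\rho t\,(f^\kappa)^*\Delta$, and $A_\kappa$ differs from $(1+\rho)t\Delta$ by a line bundle independent of $t$. By the asymptotic Riemann--Roch theorem and \eqref{induction},
\begin{align*}
 h^0(A_0)&=\rho^NR^\kappa\frac{(\Delta^N)}{N!}t^N+O(t^{N-1}),\\
 \codim V_0&\le\theta^{Nj}(1+\rho)^NR^\kappa\frac{(\Delta^N)}{N!}t^N+O(t^{N-1}).
\end{align*}
By \eqref{rho}, the space $V_0$ contains a nonzero section $G$ once $t$ is large. Combining \eqref{induction} with \eqref{nu_bound}, we get
\begin{align*}
 t\alpha-(1+\eta)t\sigma-2\sum_{k=1}^{\kappa}\nu_k(H)
 &\le\nu_0(G)\le[K:\Q]\sum_{k\in I}\rho t_k\tau_k(B)\\
 &\le2(1+\eta)[K:\Q]\,j\,\theta^j\,t.
\end{align*}
Divide by $t$, let $t\to\infty$, and then let $\eta\to0$. This gives $\alpha\le\sigma+2[K:\Q]j\theta^j$, which contradicts \eqref{failure}.
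\end{proof}

\section{Local heights along orbits}\label{S:orbits}

To apply Theorem~\ref{T:key} we have to make the last sum in \eqref{key} small. We do this by replacing $Y$ with a smallest closed set that the orbit approaches often.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The orbit is infinite, so $h(x_n)\to\infty$. Call a closed set $Z$ \emph{persistent} if $\cN(Z,\eps)$ is not sparse for some $\eps>0$. By Section~\ref{S:prelim}, this depends neither on the scheme structure of $Z$ nor on the choice of $h$. The empty set is not persistent, and if $Z\cup Z'$ is persistent, then so is $Z$ or $Z'$.

Suppose that the support of $Y$ is persistent, and let $Z$ be a minimal persistent closed subset of it. Then $Z$ is irreducible. After enlarging $K$, it is cut out over $K$ by sections of an ample line bundle $B$, and we may take $h=h_B$. Fix $\eps>0$ such that $\cN(Z,\eps)$ is not sparse.

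By Lemma~\ref{L:patterns}, there is $k\ge1$ such that $n$ and $n+k$ both lie in $\cN(Z,\eps)$ for a non-sparse set of $n$. Put $g=f^k$. Since $h(x_{n+k})$ is comparable to $h(x_n)$, the set $Z\cap g^{-1}(Z)$ is persistent. By minimality $g(Z)\subset Z$, and so $g(Z)=Z$.

As $Z$ is not totally periodic, $g^{-1}(Z)$ is strictly larger than $Z$. Thus $g$ is not an isomorphism, so it has degree at least $2$ because $X$ is normal. It also follows that $Z_g$ is a proper closed subset of $Z$, hence not persistent. By Lemma~\ref{L:fibre}, the set
\begin{equation}\label{mu_sparse}
 \{n:\mu_{Z,g}(x_n)\ge\delta\,h(x_n)\}
\end{equation}
is therefore sparse for every $\delta>0$.

Let $\theta$ be the constant attached to $g$ in Section~\ref{S:key}. Choose $j$ with $\theta^j\le1/4$ and $3[K:\Q]j\theta^j<\eps/2$. Remove from $\cN(Z,\eps)$ the set \eqref{mu_sparse} with $\delta=\eps/(2j)$, and intersect what is left with a suitable residue class modulo $k$. This gives a non-sparse set $\cN$. By Lemma~\ref{L:patterns} there is a set $I\subset\N$ of $j$ elements such that
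\[
 \cN'=\{n:n+kI\subset\cN\}
\]
is not sparse.

Now consider \eqref{key} for $g$, $Z$ and $I$ at a point $z=x_n$ with $n\in\cN'$. The left hand side is at least $\eps$, and the right hand side is less than $\eps$. These points are Zariski dense by Lemma~\ref{L:dml}, contradicting Theorem~\ref{T:key}.
\end{proof}

Taking $v=\infty$ and a coordinate hyperplane for $Y$, we obtain a statement on the sizes of coordinates, a question studied in \cite{Sil93,Yas15,Mat23}.

\begin{corollary}\label{C:coordinates}
Let $X=\PP^N$ over $\Q$, let $x$ have Zariski dense orbit, and write $x_n=(a_0(n):\cdots:a_N(n))$ with coprime integers. If the hyperplane $X_i=0$ contains no totally periodic subset, then for every $\eps>0$ we have
\[
 \log|a_i(n)|\ge(1-\eps)\log\max_l|a_l(n)|
\]
for all $n$ outside a set of Banach density zero.
\end{corollary}

\section{Polarized endomorphisms}\label{S:polarized}

In this section $f^*L\cong L^{\otimes d}$ with $L$ ample and $d\ge2$, so that $R=d^N$.

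\subsection{A gap principle}
For polarized maps the last sum in \eqref{key} becomes negligible after passing to an iterate. The following lemma is related to the theory of the exceptional set in complex dynamics, see \cite{DS10}.

\begin{lemma}\label{L:empty}
If $Y$ contains no totally periodic subset, then $Y_{f^k}=\emptyset$ for some $k\ge1$.
\end{lemma}
\begin{proof}
We work over $\Kb$. Call a closed set $Z$ \emph{saturated} if $f^{-i}(f^i(Z))=Z$ for all $i$. Call a nonempty closed set $F$ \emph{periodic} if $f^k(F)=F$ for some $k\ge1$. We first show by induction on $\dim X$ that a nonempty saturated set $Z$ contains a periodic set. This is clear if $Z=X$, which covers dimension zero.

The sets $Z_i=f^i(Z)$ are saturated and satisfy $f^{-1}(Z_{i+1})=Z_i$. If some $Z_i$ contains a periodic set $F$, then $Z=f^{-i}(Z_i)$ contains a forward image of $F$, which is again periodic. So we may replace $Z$ by any $Z_i$. The number of components of $Z_i$ does not increase with $i$, and we may assume that it is constant. Then $f$ induces bijections between the sets of components. By going-down, the preimage of a component of $Z_{i+1}$ is the corresponding component of $Z_i$. So each component of $Z$ is saturated, and we may assume that $Z$ is irreducible, of dimension $r<N$.

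Let $C\subsetneq X$ be a closed set outside which every point has $d^N$ preimages. If $Z_{i+1}\not\subset C$, then $Z_i\to Z_{i+1}$ has degree $d^N$. On the other hand, by the projection formula, $Z\to Z_n$ has degree at most $d^{rn}(L^r\cdot Z)$. Hence at most $rn/N+O(1)$ of $Z_1,\ldots,Z_n$ are not contained in $C$. By Lemma~\ref{L:dml}, some $Z_i$ lies in an irreducible closed set $E\subset C$ with $f^k(E)=E$. The map $f^k$ lifts to a polarized endomorphism of the normalization of $E$, for which the preimage of $Z_i$ is saturated. By induction this preimage contains a periodic set, and so does $Z_i$.

We now prove the lemma. The closed sets
\[
 f^{-k}(Y_{f^k})=\{z:f^{-k}(f^k(z))\subset Y\}
\]
decrease with $k$, so they are eventually equal to a closed set $Z\subset Y$. This set is saturated. If it is nonempty, it contains a nonempty closed set $F$ with $f^k(F)=F$ for some $k\ge1$. Then $Z$ contains the increasing union $\bigcup_i f^{-ki}(F)$, and hence its closure $F'$. Since $f$ is open, $f^{-k}(F')=F'$. This contradicts the hypothesis, so $Z=\emptyset$.
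\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:polarized}\,(1)]
Take $k$ as in Lemma~\ref{L:empty} and put $g=f^k$. By Lemma~\ref{L:fibre}, the function $\mu_{Y,g}$ is bounded. Changing $\eps$ by a constant factor, we may assume that $h=h_B$ with $B$ as in Theorem~\ref{T:key}. Let $\theta$ be the constant attached to $g$. Choose $j_0=O(\log(1/\eps))$ with $\theta^{j_0}\le1/4$ and $3[K:\Q]j_0\theta^{j_0}<\eps/2$, and put $j=kj_0$.

Among $n_i,\ldots,n_{i+j}$, at least $j_0$ are congruent modulo $k$. Suppose that $n_{i+j}-n_i$ is bounded for infinitely many $i$. Then there is a set $I$ of $j_0$ elements such that $n+kI\subset\cN(Y,\eps)$ for infinitely many $n$. Since $h(x_n)\to\infty$, all but finitely many of these points $x_n$ violate \eqref{key} for $g$. They are Zariski dense because the orbit is generic, which contradicts Theorem~\ref{T:key}.
\end{proof}

\subsection{Points in projective space}
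We use the following consequence of the subspace theorem with algebraic coefficients \cite[\S7.2]{BG06}. If $\ell_1,\ldots,\ell_P$ are independent linear forms in $P$ variables over $\Kb$, then
\begin{equation}\label{subspace}
 \sum_{l=1}^P\lambda_{\ell_l}(z)\le(P+1)[K:\Q]\,h_{\OO(1)}(z)
\end{equation}
for all $z\in\PP^{P-1}(K)$ outside finitely many hyperplanes.

\begin{proof}[Proof of Theorem~\ref{T:polarized}\,(2)]
We may assume that $Y$ is a single reduced point $y$ and that $h=h_{\OO(1)}$.

We first bound the multiplicities above $y$. The set $\Sigma_k$ of points with only one preimage under $f^k$ is closed, being the image of the locus where $f^k$ has multiplicity $d^{kN}$. These sets decrease, so $\Sigma_k=\Sigma$ is independent of $k$ for large $k$. We have $f^{-1}(\Sigma)\subset\Sigma$. The chain $f^{-i}(\Sigma)$ stabilizes and $f$ is surjective, so $f^{-1}(\Sigma)=\Sigma$, and $f$ is bijective on $\Sigma$. An iterate $f^a$ has degree $d^{ar}$ on an $r$-dimensional component that it preserves. Hence $\Sigma$ is a finite set of totally periodic points, and contains neither $y$ nor any iterated preimage of $y$. For $k$ with $\Sigma_k=\Sigma$, it follows that $f^{ki}$ has multiplicity at most $(d^{kN}-1)^i$ at every point above $y$.

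Suppose that $\cN(y,\eps)$ is infinite. Fix $i\ge1$, put $g=f^{ki}$, and consider the points $z=x_{n-ki}$ for large $n\in\cN(y,\eps)$. They satisfy
\[
 \lambda_y(g(z))\ge\eps d^{ki}h(z)-O(1).
\]
Along a subsequence they converge with respect to $|\cdot|$ to a point $p\in g^{-1}(y)$. Let $\fq\subset\OO_p$ be the ideal generated by the pull-back of the maximal ideal at $y$. It is generated by a regular sequence and has colength $e\le(d^{kN}-1)^i$, so
\[
 \dim_{\Kb}\OO_p/\fq^a=e\binom{a+N-1}{N}.
\]
Let $M$ be large, let $P=\binom{M+N}{N}$ and let $a=\lfloor M(3e)^{-1/N}\rfloor$. Then this dimension is at most $P/2$. So the forms of degree $M$ over $\Kb$ have a basis at least half of whose elements lie in $\fq^a$ at $p$. Such an element $G$ satisfies $\lambda_G(z)\ge a\lambda_y(g(z))-O(1)$ along our subsequence.

Apply \eqref{subspace} to this basis and to the images of the points $z$ under the Veronese embedding of degree $M$. The orbit is generic, so only finitely many of them are exceptional, and we get
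\[
 \tfrac12Pa\,\eps d^{ki}\le(P+1)[K:\Q]M.
\]
Letting $M\to\infty$ gives
\[
 \eps\le2[K:\Q]\,(3e)^{1/N}d^{-ki}\le6[K:\Q]\,(1-d^{-kN})^{i/N},
\]
which is false for large $i$.
\end{proof}

\begin{question}\label{Q:finite}
Under the hypotheses of Theorem~\ref{T:polarized}, is $\cN(Y,\eps)$ finite for $Y$ of every dimension?
\end{question}

Our argument does not decide this, because the exceptional set in Theorem~\ref{T:key} depends on $I$.

\section{Integral points and examples}\label{S:integral}

\subsection{Integral points}
Let $D\subset\PP^N$ be defined by a form $F$ over $K$, and let $S$ be a finite set of places containing the archimedean ones. A point $z\in\PP^N(K)$ is \emph{$S$-integral} with respect to $D$ if $|F(z)|_w=\|F\|_w\|z\|_w^{\deg F}$ for all $w\notin S$. Here $\|\cdot\|_w$ is the largest absolute value of a coefficient or coordinate.

If $D$ contains no totally periodic subset, part~(1) of Theorem~\ref{T:integral} follows from Theorem~\ref{T:main}, applied at each place of $S$. In general we use Laurent's theorem \cite{Lau84}: an irreducible subvariety of $\mathbb{G}_m^r$ which has Zariski dense intersection with a finitely generated subgroup is a translate of an algebraic subgroup.

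\begin{proof}[Proof of Theorem~\ref{T:integral}]
We are free to enlarge $S$. Write $f$ as a tuple of forms and choose coordinates $\tilde x$ for $x$. We may assume that $F$ and $\tilde x$ are primitive over $\OO_S$, and that $f$ has coefficients in $\OO_S$ and unit resultant. Then $\tilde x_n=f^n(\tilde x)$ is primitive for all $n$, and $x_n$ is $S$-integral if and only if $F(\tilde x_n)\in\OO_S^\times$.

(1) Suppose that the set $\cN$ of such $n$ is not sparse. By Lemmas~\ref{L:patterns} and~\ref{L:dml}, there is a finite set $I$ with more than $2^{N+1}$ elements such that the points $x_n$ with $n+I\subset\cN$ are Zariski dense. For these $n$, the form $\Phi=\prod_{k\in I}F\circ f^k$ takes an $S$-unit value at $\tilde x_n$.

Suppose that $\Phi$ has $N+2$ pairwise non-proportional irreducible factors $P_0,\ldots,P_{N+1}$ over $\Kb$. After enlarging $K$ and $S$, each $P_l$ has coefficients in $\OO_S$ and divides $\Phi$ over $\OO_S$. So the $P_l(\tilde x_n)$ are $S$-units. The functions
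\[
 P_l^{\deg P_0}/P_0^{\deg P_l},\qquad 1\le l\le N+1,
\]
map the complement of $\Phi=0$ to $\mathbb{G}_m^{N+1}$. The closure of the image has dimension at most $N$, and points with $S$-unit coordinates are dense in it. By Laurent's theorem, a nontrivial monomial in these functions is constant. This contradicts unique factorization.

So $\bigcup_{k\in I}f^{-k}(D)$ has at most $N+1$ components. Each $f^{-k}(D)$ is a union of some of them, so $f^{-k}(D)=f^{-k'}(D)$ for some $k<k'$ in $I$. Applying $f^k$ gives $D=f^{-(k'-k)}(D)$, so $D$ is totally periodic.

(2) Let $f^{-k}(D)=D$. No $x_n$ lies on $D$, since the orbit is dense. The form $F\circ f^k$ divides a power of $F$. Enlarge $S$ so that it does so over $\OO_S$ and so that $F(\tilde x_0),\ldots,F(\tilde x_{k-1})$ are $S$-units. By induction, every $F(\tilde x_n)$ is an $S$-unit.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:power}
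Let $f=(X_0^2:X_1^2:X_2^2)$ and $x=(1:2:3)$, whose orbit is Zariski dense. Let $Y$ be the totally periodic line $X_0=0$. At $v=\infty$ we have $\lambda_Y(x_n)=h(x_n)+O(1)$, where $h$ is the usual height. So Theorem~\ref{T:main} fails without the hypothesis on $Y$.
\end{example}

\begin{example}\label{ex:line}
Let
\[
 f=(X_0^2:X_1^2-6X_2^2:X_2^2),\qquad Y\colon X_1=X_0+3X_2.
\]
The line $Y$ contains the fixed points $(0:3:1)$ and $(1:1:0)$. At both of them $f^n$ has multiplicity $2^n$, which is also the order of growth of $h(x_n)$. So the bound on multiplicities in \cite{Mat23} fails, even at fixed points lying on $Y$.

The fibres of $f$ are the sets $\{(\pm a:\pm b:c)\}$, and none of them lies in $Y$. A totally periodic set is a union of fibres, so $Y$ contains none. Hence Theorem~\ref{T:main} applies to every Zariski dense orbit of $f$, over every number field and at every place.
\end{example}

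\end{document}
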